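\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Conjecture}[Theorem]{Conjecture}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{{\bf E}}
\newcommand{\prob}{{\bf P}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}

\title{Long-range percolation clusters determine the underlying graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
One unlabelled infinite cluster of locally finite long-range percolation
determines the underlying quasi-transitive graph up to quasi-isometry, and up to
isomorphism if neighbours are the likeliest pairs to be attached. On $\Z^d$ it
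determines $d$ and all the connection probabilities, up to a change of basis.
This solves the inverse problems of Benjamini and Berger for locally finite
models.
\end{abstract}

\section{Introduction}

Take a record of who is in contact with whom, and erase all names and addresses.
Most contacts are between people who live close to each other, but some span the
globe, and these are enough to make the distances in the record short. Does the
record still show that the world is two-dimensional?

Long-range percolation makes this question precise. One starts from a graph $G$
and attaches every two vertices at distance $k$, independently, with probability
$p_k$. The model on $\Z$ goes back to \cite{S,NS,AN}. Benjamini and Berger
\cite{BB} began the study of its distances, and for $p_k\sim\beta k^{-s}$ on
$\Z^d$ these are now well understood \cite{CGS,Bi,BL,DS,Ba}. The results suggest
that much of the lattice is forgotten. For $d<s<2d$ the distance between $x$ and
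$y$ is $(\log|x-y|)^{\Delta+o(1)}$ with $\Delta=1/\log_2(2d/s)$ \cite{Bi}. If also
$s<d+2$, the spectral dimension is $2d/(s-d)$ \cite{CS,CCK}. Both exponents depend
only on $s/d$, so they do not distinguish $\Z$ with exponent $s$ from $\Z^2$ with
exponent $2s$.

The last subsection of \cite{BB} asks whether the lattice really is forgotten. An
observer receives a single sample, without labels, and is not told the $p_k$. Can
the observer tell $\Z$ from $\Z^2$, from a regular tree, or the square lattice
from the triangular one? For a general $G$, can the observer decide amenability,
transitivity or planarity, or find the number of ends, the growth or the
isoperimetric dimension? We answer these questions for all summable connection
probabilities. No regularity of the $p_k$ is needed, $G$ need not be amenable or
unimodular, and the infinite cluster need not be unique.

There are two difficulties. First, every finite graph may occur in the sample,
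and rare long edges can imitate short ones. We count copies of a finite graph
with signed weights, chosen so that the imitations have mean exactly zero.
Second, a cluster is a biased place in which to count. We remove the bias by
deleting each copy from the cluster before deciding whether to count it.

Section \ref{sec.model} defines the model. In Section \ref{sec.graph} we recover
the underlying graph, and in Section \ref{sec.Zd} we recover an arbitrary
translation-invariant kernel on $\Z^d$. Both rest on a law of large numbers, which
is proved in Section \ref{sec.lln}. The concluding remarks show why the
hypotheses are needed and state what is left open.

Related questions have been studied in computer science and statistics. Short
links, or latent distances, are recovered in specific small-world models in
\cite{FLL,ACKS,CLR}, and a manifold is recovered from a dense random geometric
graph in \cite{HJM}. For random graphs on a dense subset of a normed space, where
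all degrees are infinite, see \cite{BJ,BBGLW}. We know of no earlier result on
the questions of \cite{BB} that allows arbitrary unknown connection
probabilities. Signed weights of the kind we use are classical in sampling
theory, where they undo a thinning at a known rate; see Goodman \cite{Go}, Frank
\cite{Fr} and \cite{KW}.

\section{The model}\label{sec.model}

Let $V$ be a countably infinite set. A {\em kernel} gives each unordered pair $e$
of distinct vertices a {\em weight} $p(e)\in[0,1]$. Unless stated otherwise,
kernels are nonzero and {\em summable}:
$$\Lambda:=\max\Big\{2,\ \sup_v\sum_w p(v,w)\Big\}<\infty .$$
Each pair $e$ is open with probability $p(e)$, independently of the others. We
write $\omega(e)$ for the indicator that $e$ is open, $\omega$ for the graph of
open pairs, and $K_o$ for the cluster of a vertex $o$. A pair {\em touches} a set
if it has an endpoint in it. Let $a=\sup_e p(e)$, and let $T$ be the graph on $V$
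whose edges are the pairs of weight $a$.

Throughout, $G$ is an infinite connected graph of bounded degree. {\em Long-range
percolation on $G$} is given by a kernel $p(v,w)=p_{\dist_G(v,w)}$. The graph $G$
is {\em quasi-transitive} if its automorphism group has finitely many orbits on
the vertices. In that case summability just means that $\omega$ is a.s.\ locally
finite.

The {\em $r$-ball} about a vertex $v$ of a graph is the graph, rooted at $v$,
formed by the edges that have an endpoint at distance less than $r$ from $v$. Balls
are considered up to rooted isomorphism. We call $G$ {\em repetitive} if for each
of its balls there is an $R$ such that every vertex is within distance $R$ of the
root of a copy of that ball. Quasi-transitive graphs are repetitive, and so are
the graphs of Penrose tilings.

\section{The underlying graph}\label{sec.graph}

Our main result is the following.

\begin{Theorem}\label{main}
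There is a Borel, isomorphism-invariant rule which assigns to every infinite,
connected, locally finite graph $K$ a graph $\widehat G$ and a sequence
$(\widehat p_k)$, with the following property. For every $G$ and every summable
long-range percolation on $G$, a.s.\ every infinite cluster $K$ satisfies:

\noindent (A) If $G$ is quasi-transitive, then $\widehat G$ is quasi-isometric to
$G$.

\noindent (B) If $G$ is quasi-transitive and $p_1>p_k$ for all $k\ge2$, then
$\widehat G$ is isomorphic to $G$.

\noindent (C) If $G$ is repetitive and $p_1>p_k$ for all $k\geq 2$, then
$\widehat G$ and $G$ have the same balls.

\noindent (D) If in (B) or (C) the graph $G$ is regular, then $\widehat p_k=p_k$
for all $k$.
\end{Theorem}

The rule depends neither on $G$ nor on $(p_k)$. For example, the single event that
$\widehat G$ has linear growth holds a.s.\ for the infinite clusters of all the
models on $\Z$, and fails a.s.\ for those of all the models on $\Z^2$.

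\begin{Corollary}
For quasi-transitive $G$, one infinite cluster a.s.\ determines whether $G$ is
amenable, its number of ends, its growth type and its isoperimetric dimension. For
repetitive $G$ with $p_1>p_k$ for all $k\ge 2$, it determines whether $G$ is
planar and whether $G$ is transitive.
\end{Corollary}

Indeed, the first four are quasi-isometry invariants, and the last two depend only
on the set of balls. We now describe the counts from which the rule is built.

\medskip
\noindent{\bf Tests.}
A {\em test} $\tau$ consists of a finite connected graph $H$ with $h$ vertices, a
set $I$ of vertices of $H$ called {\em guards}, a set $P$ of non-adjacent pairs of
$H$ called {\em probes}, a number $c_\pi\in[0,1]$ for each $\pi\in P$, and a number
$u>0$. An {\em embedding} is any injective map $x$ from the vertices of $H$ to $V$.
A pair is {\em inspected} by $x$ if it touches $x(I)$ and is not the image of an
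edge or of a probe. Put
$$f(x)=\prod_{e\in E(H)}\omega(x(e))\prod_{\pi\in P}\big(\omega(x(\pi))-c_\pi\big)
\prod_{e\text{ inspected}}\Big(1-\frac{\omega(e)}u\Big).$$
By independence and summability, its mean is
\begin{equation}\label{mu}
\mu(x)=\prod_{e\in E(H)}p(x(e))\prod_{\pi\in P}\big(p(x(\pi))-c_\pi\big)
\prod_{e\text{ inspected}}\Big(1-\frac{p(e)}u\Big).
\end{equation}
The key point is that for $u=a$ the last product is nonnegative, and vanishes
exactly when some edge of $T$ is inspected. To bound it from below we use
\begin{equation}\label{prod}
\prod_e(1-t_e)\ge\exp\Big(-\frac1{1-\theta}\sum_e t_e\Big)
\qquad\text{if }0\le t_e\le\theta<1 .
\end{equation}
For a function $g$ of embeddings let
$\Vert g\Vert=\max_i\sup_v\sum_{x:\,x(i)=v}|g(x)|$. Summing over one leaf at a
time shows that for every spanning tree $H_0$ of $H$,
\begin{equation}\label{tree}
\Big\Vert\prod_{e\in E(H_0)}p(x(e))\Big\Vert\le\Lambda^{h}.
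\end{equation}

\noindent{\bf Counting in a cluster.}
Choose a root $o$ and give the vertices independent uniform marks in $[0,1]$. For
a finite set $U$, explore $\omega$ with the vertices of $U$ deleted, as follows.
Start from $v_1=o$. Let $v_{t+1}$ be the vertex of least mark among those that lie
outside $\{v_1,\dots,v_t\}$ and are attached to this set, and stop if there is
none. Let $E_M(U)$ be the set of vertices found in the first $M$ steps. It is
empty if $o\in U$.

A {\em leash} of length $\ell$ is a path of $\ell$ new edges attached to $H$ at a
vertex $i\notin I$. Adding it gives a new test with the same guards and probes.
Denote the free end of the leash by $*$. For an embedding $x$ of the leashed test,
let $U(x)$ be the image of all the vertices except $*$, and let
$$W_M(x)={\bf 1}\{x(*)\in E_M(U(x))\}.$$
Thus $f(x)$ depends only on the pairs that touch $U(x)$, and $W_M(x)$ only on the
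other pairs. Given $L\ge1$, define
$$X_M=\sum_{i\notin I}\ \sum_{\ell=1}^L\ \sum_x W_M(x)f(x),\qquad
\Phi(\tau,L)=\liminf_{n\to\infty}\frac1n\sum_{j=1}^n\frac{X_{M_j}}{M_j},$$
where $M_1=3$ and $M_{j+1}=M_j!$. Only finitely many embeddings contribute to
$X_M$, and they all lie in $K_o$. So $\Phi(\tau,L)$ is a function of the rooted
marked graph $K_o$.

An {\em $(L,\delta,m)$-zone} for $\tau$, where $0<\delta\le 1$ and $m>0$, is a
connected graph $Z$ on at most $L$ vertices of $V$ such that:
\begin{itemize}
\item all the edges of $Z$ have weight at least $\delta$;
\item $Z$ contains two vertex-disjoint copies $x_1(H)$, $x_2(H)$ with
$\mu(x_1),\mu(x_2)\ge m$;
\item for $k=1,2$, every edge of $Z$ that touches $x_k(I)$ is an edge of $x_k(H)$.
\end{itemize}
Zones are deterministic: they refer to $p$ and not to $\omega$. Write $\mu^+$ and
$\mu^-$ for the positive and negative parts of $\mu$.

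\begin{Proposition}\label{lln}
Fix a summable kernel, a test $\tau$ and $L\ge1$, and let
$\kappa=hL(h+L)\Lambda^L$. A.s.\ on the event that $K_o$ is infinite:

\noindent (i) $\Phi(\tau,L)\le\kappa\Vert\mu^+\Vert$;

\noindent (ii) $\Phi(\tau,L)\ge m(\delta^2/\Lambda)^L-\kappa\Vert\mu^-\Vert$ for all
$\delta,m$ such that every vertex lies in an $(L,\delta,m)$-zone.
\end{Proposition}

The proof is in Section \ref{sec.lln}. Call a rooted marked graph {\em typical}
for $p$ if it satisfies (i) and (ii) for all $L$ and all tests in which the $c_\pi$
are rational and $u\in\Q\cup\{a\}$. There are countably many such tests, so an
infinite $K_o$ is a.s.\ typical.

We consider kernels of the following two kinds.
\begin{itemize}
\item[(Q)] The kernel is preserved by a group of permutations of $V$ with finitely
many orbits, the pairs of positive weight form a connected graph, and $T$ has no
finite component.
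\item[(R)] $T$ is connected and repetitive, and the weights different from $a$ are
bounded away from $a$.
\end{itemize}
Under (Q) only finitely many different values of $p$ exceed $a/2$, so the last
condition of (R) holds there too. Also, a symmetry that maps one vertex of a
component of $T$ into that component preserves the component. Hence each component
is quasi-transitive. So in both cases the components of $T$ are infinite,
repetitive, and of finitely many isomorphism types.

\begin{Lemma}\label{balls}
There is a Borel rule, not depending on the kernel, which takes any rooted marked
graph that is typical for a kernel of kind (Q) or (R), and returns $a$ and, for
each $r$, the set of those $r$-balls of $T$ that have the fewest edges.
\end{Lemma}

\begin{proof}
{\em Finding $a$.} Let $\tau_r(u)$ be the test in which $H$ is the path
$0,1,\dots,r$, the guards are $0,\dots,r-1$, and there are no probes. Put
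$\Phi_r(u)=\Phi(\tau_r(u),2r+2)$.

If $u>a$ then $\mu\ge0$. Every vertex starts a self-avoiding path of $2r+2$
vertices in $T$. This path is a zone, the two copies of $H$ being its two halves,
read from the ends. By (\ref{prod}) we can take $\delta=a$ and some $m=m(u)>0$ that
is nondecreasing in $u$. So by (ii), $\Phi_r$ is bounded away from zero on
$\Q\cap[u,2]$ for each $u>a$.

For large $r$, every embedding inspects an edge of $T$. Suppose that $x$ does not.
As the components of $T$ are infinite, $x(H)$ is then a path in $T$, the vertex
$x(0)$ has degree one in $T$, and $x(1),\dots,x(r-1)$ have degree two. By
repetitiveness there is an $R$ such that, in any component that has a leaf, every
vertex is within distance $R$ of a leaf. This fails at $x(R+1)$ if $r\ge2R+2$.

Hence for large $r$ and rational $u>a$, (i) and (\ref{tree}) give
$\Phi_r(u)\le\kappa\Lambda^{r+1}(1-a/u)$, which tends to zero as $u\downarrow a$.
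We conclude that
$$a=\sup_r\ \inf\Big\{u\in\Q\cap(0,2]:\ \inf_{u'\in\Q\cap[u,2]}\Phi_r(u')>0\Big\}.$$

{\em Finding the balls.} Let $B$ be a finite connected graph with root $\rho$, in
which every edge has an endpoint at distance less than $r$ from $\rho$. Let
$\tau_B$ be the test with $H=B$, whose guards are the vertices at distance less
than $r$ from $\rho$, with no probes and with $u=a$. Then $\mu\ge0$. Call $B$ {\em
detected} if $\Phi(\tau_B,L)>0$ for some $L$.

Suppose that $B$ is detected. By (i), some embedding $x$ inspects no edge of $T$.
So every edge of $T$ that touches $x(I)$ belongs to $x(B)$. By induction on
$j\le r$, each vertex at $T$-distance $j$ from $x(\rho)$ is the image of a vertex
at distance at most $j$ from $\rho$. Therefore $x(B)$ contains the $r$-ball of $T$
about $x(\rho)$.

Conversely, let $B$ be an $r$-ball of $T$. An embedding onto an $r$-ball of $T$
that is isomorphic to $B$, root to root, inspects no edge of $T$. Call it a true
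copy. By (\ref{prod}), true copies have $\mu\ge m$ for some $m>0$. We construct
zones. Under (R), every sufficiently large ball of $T$ contains two disjoint true
copies, and is a zone. Under (Q), join a given vertex $w$, by a path $\Gamma$ of
pairs of positive weight, to a component of $T$ in which $B$ occurs. This component
contains two disjoint true copies that avoid $\Gamma$. The union of $\Gamma$ with a
finite connected subgraph of $T$ containing both copies and the endpoint of
$\Gamma$ is a zone. We do this for one $w$ in each orbit and apply the symmetries.
In both cases $L$ and $\delta$ are uniform, and (ii) shows that $B$ is detected.

So every $r$-ball of $T$ is detected, and every detected graph contains an $r$-ball
of $T$. The detected graphs with the fewest edges are therefore exactly the
$r$-balls of $T$ with the fewest edges.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
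Fix $o$. Since $\sum_kp_k<\infty$, the value $a$ is attained, by finitely many
$k$, and the other $p_k$ are bounded away from it. If $p_k=a$, then every $k$-th
vertex of a geodesic ray lies in the same component of $T$, so $T$ has no finite
component. For quasi-transitive $G$, replace $V$ by the set of vertices that can be
reached from $o$ through pairs of positive weight. Then (Q) holds. In case (C) we
have $T=G$, and (R) holds.

Fix a list of all finite rooted graphs, and let $B_r$ be the first of the $r$-balls
returned by Lemma \ref{balls}. These graphs have bounded degree. Choose the
$k$-ball about the root of $\widehat G$, for $k=1,2,\dots$, to be the first graph
in the list that extends the previous choice and is the $k$-ball of infinitely many
$B_r$. Every ball of $\widehat G$ is then a ball of $T$. Under (Q) there are
finitely many orbits, so a single vertex of $T$ has the same $k$-ball as the root
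of $\widehat G$ for every $k$. Thus $\widehat G$ is isomorphic to a component of
$T$.

(A) We check that each component $T_0$ of $T$ is quasi-isometric to $G$. On $T_0$,
$\dist_G$ is at most a constant times $\dist_T$. Let $p_k=a$, let $v\in T_0$, and
let $w$ be any vertex of $G$. Follow a geodesic from $v$ to $w$ in jumps of length
$k$. In at most $\dist_G(v,w)$ steps of $T$ we reach some $w'\in T_0$ with
$\dist_G(w',w)<k$. So $T_0$ is $k$-dense in $G$. If also $w\in T_0$, then
$\dist_T(w',w)$ is bounded by a constant, because there are only finitely many
orbits of pairs at $G$-distance less than $k$.

(B) Here $T=G$.

(C) Every ball of $\widehat G$ is a ball of $G$. Conversely, a given ball of $G$
occurs inside every sufficiently large ball of $G$, and hence in $\widehat G$.

(D) Set $\widehat p_1=a$. For $k\ge2$, add to the test $\tau_{B_k}$ one probe
$\{\rho,j\}$ with constant $c$, where $j$ is at distance $k$ from $\rho$. Let $D$
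be the degree of $G=T$, and let $x$ inspect no edge of $G$. A guard $i\ne\rho$ has
$D$ edges in $B_k$, and their images include all the $D$ edges of $G$ at $x(i)$. So
these images are edges of $G$. The neighbours of $\rho$ are guards, so the $D$ edges
at $\rho$ are also mapped to edges of $G$. Hence $x$ is a true copy, and
$\dist_G(x(\rho),x(j))=k$.

It follows that $\mu(x)$ is always a nonnegative multiple of $p_k-c$. If $c\ge p_k$,
then $\Phi\le0$ for all $L$, by (i). If $c<p_k$, then $\Phi>0$ for some $L$, by (ii)
and the zones of Lemma \ref{balls}. So we let $\widehat p_k$ be the supremum of the
rational $c\in[0,1]$ for which $\Phi>0$ for some $L$, or $0$ if there is none.

Finally, we remove the root and the marks. A.s., every infinite cluster gives the
same output for all its roots and almost all markings. Define the rule to return
this common output when it exists, and a fixed default otherwise. This rule is
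Borel and isomorphism-invariant.
\end{proof}

\section{More on $\Z^d$}\label{sec.Zd}

On $\Z^d$ we need not assume that the weights depend only on the distance, or that
$T$ is connected. A {\em lattice kernel} is given by an even summable function
$p:\Z^d\to[0,1]$ with $p(0)=0$, the weight of $\{y,z\}$ being $p(y-z)$. We assume
that the support of $p$ generates $\Z^d$. Nothing is lost, since each cluster stays
in one coset of the group generated by the support. Two lattice kernels, $p$ on
$\Z^d$ and $p'$ on $\Z^{d'}$, are {\em equivalent} if $d=d'$ and $p=p'\circ A$ for
some $A\in GL_d(\Z)$. Equivalent kernels give the same unlabelled random graph.
They are the only ones that can be confused.

\begin{Theorem}\label{lattice}
To each lattice kernel $p$, in any dimension, one can assign a Borel,
isomorphism-invariant set of graphs $\Omega_p$ such that:

\noindent (A) A.s., every infinite cluster of the percolation with kernel $p$
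belongs to $\Omega_p$.

\noindent (B) If $p$ and $p'$ are not equivalent, then
$\Omega_p\cap\Omega_{p'}=\emptyset$.
\end{Theorem}

Each pair of vertices is observed only once, so a test can only see a linear
function of its weight. To get round this, we use guards to force long parallel
lines. The pairs between two such lines then serve as many independent copies of
one pair.

We recognise straight lines by the uniqueness of geodesics, as Ryabchenko \cite{Ry}
and L\"oh \cite{Lo} do. We also use Ryabchenko's theorem, in the form given in
\cite{MMV}: {\em every isomorphism between connected, locally finite Cayley graphs
of $\Z^d$ and $\Z^{d'}$ is a group isomorphism composed with a translation.}

\begin{proof}[Proof of Theorem \ref{lattice}]
Let $\Omega_p$ be the set of infinite, connected, locally finite graphs that are
typical for $p$ for every root and almost every marking. Part (A) follows from
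Proposition \ref{lln}.

For (B), suppose that some rooted marked graph is typical for both $p$ and $p'$.
Lattice kernels satisfy (Q). By Lemma \ref{balls}, the two kernels have the same
maximum $a$, and the sets $S=\{p=a\}$ and $S'=\{p'=a\}$ have the same size $D$. Let
$\Lambda$ be the larger of their two constants. We will prove:

\medskip
\noindent{\em Claim. Let $F\subset\Z^d$ be finite and connected by pairs of
positive weight. There is an injective map $x:F\to\Z^{d'}$ with
$p'(x(y)-x(z))=p(y-z)$ whenever $p(y-z)>0$.}
\medskip

{\em The test.} Let $\sigma$ be an element of $S$ of maximal Euclidean length. Then
$\sigma+\sigma$ is the only way to write $2\sigma$ as a sum of two elements of $S$.
Choose $q$ so large that the sets $F+jq\sigma$, $j\ge0$, are disjoint, and no two of
them are joined by an edge of $T$. Let $\Pi$ be the set of pairs
$\pi=\{y,z\}\subset F$ whose weight $b_\pi=p(y-z)$ lies in $(0,a)$.

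Take $\epsilon\in(0,1)$ and a large integer $N$, both to be chosen later. Let
$\cC_\pi$ be the finite set of values of $p$ or $p'$ that are at least $\epsilon$
and differ from $b_\pi$. Put
$$n=|\Pi|N+2\sum_{\pi\in\Pi}|\cC_\pi| .$$
Assign each $j\in\{1,\dots,n\}$ to some $\pi\in\Pi$, so that $\pi$ receives
$N+2|\cC_\pi|$ indices. If $j$ is assigned to $\pi$, call the two points of
$\pi+jq\sigma$ {\em free}. No two free points are adjacent in $T$. Of the translates
$\pi+jq\sigma$ that belong to $\pi$, call $N$ {\em rungs}. The others are probes, two
with constant $c$ for each $c\in\cC_\pi$. Let
$$\cL=\{z+t\sigma:\ z\in F,\ 0\le t\le nq\}.$$
The guards are the points of $\cL\cup(\cL+S)$ that are not free. The edges of $H$
are the rungs, together with all the edges of $T$ that touch a guard. We take $u=a$.

The edges of $H$ other than rungs form at most $|F|$ components, and $H$ is
connected. So $H$ has a spanning tree with fewer than $|F|$ rungs. Below, $C$ denotes
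constants that depend on $p$, $p'$ and $F$, but not on $\epsilon$ or $N$. The graph
$H$ has at most $C(n+1)$ vertices and edges, and Euclidean diameter at most $C(n+1)$.

{\em Embeddings are straight.} Consider this test for the kernel $p'$, with graph
$T'$, and let $\mu(x)\ne0$. A guard has exactly $D$ edges in $H$ and lies in no
probe. So these $D$ edges are mapped onto the $D$ edges of $T'$ at its image. The $D$
neighbours in $T$ of a free point are all guards. Consequently, for every $y\in\cL$,
the neighbours of $x(y)$ in $T'$ are exactly the points of $x(y+S)$.

Let $y$ and $y\pm\sigma$ lie in $\cL$. Since $x$ is injective, $x(y)$ is the only
common neighbour of $x(y-\sigma)$ and $x(y+\sigma)$. The two steps
$x(y)-x(y-\sigma)$ and $x(y+\sigma)-x(y)$ are therefore equal, since otherwise taking
them in the opposite order would give a second common neighbour. So there are
$\sigma_z\in S'$ with
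$$x(z+t\sigma)=x(z)+t\sigma_z\qquad(z\in F,\ 0\le t\le nq).$$
Call $x$ {\em exact} if $\sigma_y=\sigma_z$ and $p'(x(y)-x(z))=b_\pi$ for all
$\pi=\{y,z\}\in\Pi$. An exact embedding has $\mu(x)>0$, because its probe factors come
in equal pairs. Its restriction to $F$ is as in the Claim, because the pairs of weight
$a$ in $F$ are mapped to edges of $T'$.

{\em Inexact embeddings are negligible.} Let $\mu(x)\neq0$, and suppose that
exactness fails at $\pi=\{y,z\}$. The image of $\pi+jq\sigma$ has weight
$$p'\big(x(y)-x(z)+jq(\sigma_y-\sigma_z)\big).$$
If $\sigma_y=\sigma_z$, this weight does not depend on $j$ and differs from $b_\pi$.
It is not in $\cC_\pi$, or a probe factor would vanish. So it is less than
$\epsilon$. If $\sigma_y\ne\sigma_z$, the arguments of $p'$ are distinct for distinct
$j$, so at most $k$ of the weights are $\epsilon$ or more, where
$k=|\{p\ge\epsilon\}|+|\{p'\ge\epsilon\}|$.

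In both cases, at least $N-k-|F|$ rungs outside the spanning tree have weight less
than $\epsilon$. All the factors in (\ref{mu}) have absolute value at most one, so by
(\ref{tree}),
\begin{equation}\label{inexact}
\Vert\mu\,{\bf 1}_{\text{inexact}}\Vert\le\Lambda^h\epsilon^{N-k-|F|}.
\end{equation}
The last two steps apply equally with $p$ in place of $p'$.

{\em Proof of the Claim.} For the kernel $p$, let $\delta$ be the least of $a$ and
the $b_\pi$. By (\ref{prod}), every translate of $H$ has
$$\mu\ge\eta\,C^{-(n+1)},\qquad\text{where }\
\eta=\prod_{\pi\in\Pi}\prod_{c\in\cC_\pi}(b_\pi-c)^2>0 .$$
Given $w\in\Z^d$, take a translate of $H$ containing $w$, a disjoint translate of
that one by $t\sigma$ with $t\le C(n+1)$, and the path
$w,w+\sigma,\dots,w+t\sigma$. Their union is a zone, with a uniform $L\le C(n+1)$.

Suppose that the Claim fails, so that $p'$ has no exact embedding. By
(\ref{inexact}), the lower bound (ii) for $p$ and the upper bound (i) for $p'$ are,
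respectively,
$$\text{at least }\ \eta\,C^{-(n+1)}-C^{n+1}\epsilon^{N-k-|F|}
\qquad\text{and at most }\ C^{n+1}\epsilon^{N-k-|F|}.$$
Choose $\epsilon$ with $\epsilon C^{2|\Pi|}<1$. This fixes $\eta$, $k$ and
$n-|\Pi|N$. For large $N$ the lower bound is then strictly greater than the upper
bound. By (\ref{mu}) and (\ref{tree}), $\mu$ is continuous in the probe constants with
respect to $\Vert\cdot\Vert$. So this remains true when the constants are replaced by
nearby rationals. That contradicts typicality, and the Claim is proved.

{\em Conclusion.} Exhaust $\Z^d$ by sets $F$ containing $0$, and translate the maps
of the Claim so that they fix $0$. Each positive weight is taken by $p'$ only finitely
often, so each point has only finitely many possible images. A diagonal argument gives
an injective map $\varphi:\Z^d\to\Z^{d'}$ that preserves all positive weights.

Hence $|\{p=b\}|\le|\{p'=b\}|$ for every $b>0$, and by symmetry equality holds. So
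$\varphi$ maps the pairs of weight $b$ at any $y$ onto the pairs of weight $b$ at
$\varphi(y)$. As the support of $p'$ generates $\Z^{d'}$, the map $\varphi$ is a
bijection and preserves all weights. For small $b>0$ it is an isomorphism between the
connected Cayley graphs given by $\{p\ge b\}$ and $\{p'\ge b\}$. By Ryabchenko's
theorem $\varphi$ is a group isomorphism, so $d=d'$ and $p=p'\circ\varphi$.
\end{proof}

Part (A) of Theorem \ref{main} cannot separate quasi-isometric graphs. For the example
raised in \cite{BB} we now get:

\begin{Corollary}
One infinite cluster a.s.\ distinguishes summable long-range percolation on the square
lattice from that on the triangular lattice, whatever the connection probabilities.
\end{Corollary}

\begin{proof}
Restrict each kernel to the group generated by its support, which is a copy of $\Z^2$.
The first kernel is preserved by a rotation of order four, and the second by a rotation
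of order three. The elements of $SL_2(\Z)$ that preserve a lattice kernel form a finite
group, since they permute a finite generating set. Such a group is cyclic of order at
most six, so the two kernels are not equivalent.
\end{proof}

\section{Averaging over a cluster}\label{sec.lln}

\begin{proof}[Proof of Proposition \ref{lln}]
We condition on the marks, which are a.s.\ distinct. Sums over $x$ run over the
embeddings of all the leashed tests that appear in $X_M$. Each of these has at most
$k=h+L$ vertices. Constants $C$ depend only on $\tau$, $L$ and $\Lambda$. Put
$$A_M=\sum_xW_M(x)\mu(x).$$
We bound $A_M$, and then show that $X_M-A_M$ averages to zero.

Let $v_1,v_2,\dots$ be the exploration with nothing deleted, and let
$E_M=E_M(\emptyset)$. If $v_1,\dots,v_t$ avoid $U$, then deleting $U$ does not change
the first $t$ steps. In particular,
\begin{equation}\label{meet}
W_M(x)=1\quad\Longrightarrow\quad\text{the image of $x$ meets }E_M .
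\end{equation}

{\em Step 1: bounds on $A_M$.} A leash does not touch the guards, so it multiplies
$\mu$ by the product of the weights of its edges. This increases $\Vert\mu^\pm\Vert$ by
a factor of at most $\Lambda^L$. There are at most $hL$ leashed tests. Writing
$\Vert\mu^\pm\Vert$ for the norms without a leash, (\ref{meet}) gives
\begin{equation}\label{Aup}
\sum_xW_M(x)\mu^\pm(x)\le\kappa M\Vert\mu^\pm\Vert .
\end{equation}

Now suppose that $K_o$ is infinite and that each $w$ lies in an $(L,\delta,m)$-zone
$Z(w)$. For $w\in E_M$, let $v_t$ be the first vertex of the exploration that lies in
$Z(w)$. Then $t\le M$. One of the two copies of $H$ in $Z(w)$ does not contain $v_t$.
Take a shortest path in $Z(w)$ from $v_t$ to this copy. Its last edge is not an edge of
the copy, so it does not end at a guard. The path is therefore a leash, and we obtain an
embedding $x$ with $x(*)=v_t$ and $\mu(x)\ge m\delta^L$. The set $U(x)$ lies in
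$Z(w)\setminus\{v_t\}$, so it avoids $v_1,\dots,v_t$, and $W_M(x)=1$.

Each vertex lies in at most $\Lambda/\delta$ pairs of weight at least $\delta$. So it
lies in $Z(w)$ for at most $(\Lambda/\delta)^L$ vertices $w$. We have thus found at least
$M(\delta/\Lambda)^L$ different embeddings. Together with (\ref{Aup}), this gives
\begin{equation}\label{A}
m(\delta^2/\Lambda)^L-\kappa\Vert\mu^-\Vert\ \le\ A_M/M\ \le\ \kappa\Vert\mu^+\Vert ,
\end{equation}
where the upper bound does not require zones.

{\em Step 2: the second moment.} For a finite set $Y$ and $\lambda\ge1$, let $e(Y)$ be
the number of open pairs touching $Y$, and put
$$\gamma_\lambda(Y)=\lambda^{e(Y)}\,{\bf 1}\{Y\text{ induces a connected subgraph of }\omega\}.$$
Given that a particular spanning tree of $Y$ is open, the mean of $\lambda^{e(Y)}$ is at
most $\lambda^{|Y|}\exp((\lambda-1)|Y|\Lambda)$. Summing over trees by (\ref{tree}), we
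get, for all $\lambda$ and $r$,
\begin{equation}\label{animals}
\sup_z\sum_{Y\ni z,\ |Y|\le r}\E\gamma_\lambda(Y)<\infty .
\end{equation}
For $z\notin Y$ let
$g_{\lambda,z}(Y)=\gamma_\lambda(Y){\bf 1}\{z\text{ is attached to }Y\}$. This is an
increasing function of the pairs touching $Y$, and it is at most
$\gamma_\lambda(Y\cup\{z\})$. Hence
\begin{equation}\label{animals2}
\sup_z\sum_{Y\not\ni z,\ |Y|\le r}\E g_{\lambda,z}(Y)<\infty .
\end{equation}

Take $\lambda=\max(1,1/u)$. Then $|f(x)|\le\gamma_\lambda(Y)$, where $Y$ is the image of
$x$. By (\ref{meet}) and the Cauchy--Schwarz inequality,
$$X_M^2\le CM\sum_{v\in E_M}\Big(\sum_{Y\ni v,\ |Y|\le k}\gamma_\lambda(Y)\Big)^2
\le CM\sum_{Y\cap E_M\ne\emptyset,\ |Y|\le2k}\gamma_{\lambda^2}(Y).$$
The sets $Y$ containing $o$ contribute at most $C$ to the mean of the last sum. For any
other $Y$ in the sum, there is a first $t<M$ such that $v_t$ is attached to $Y$.

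Fix $t$ and condition on the pairs touching $v_1,\dots,v_{t-1}$. This determines $z=v_t$.
If $o\notin Y$ and none of $v_1,\dots,v_{t-1}$ is attached to $Y$, then $z\notin Y$, and
each pair touching $Y$ is either known to be closed or has not been examined. So the
conditional mean of $g_{\lambda^2,z}(Y)$ is at most its unconditional mean. By
(\ref{animals2}), each $t$ contributes at most $C$. Thus $\E X_M^2\le CM^2$. Also
$|A_M|\le CM$ by (\ref{Aup}), so
\begin{equation}\label{L2}
\E(X_M-A_M)^2\le CM^2 .
\end{equation}

{\em Step 3: conditional means.} Let $Q$ be the set of vertices within distance $M+k$ of
$o$ in $\omega$. Let $\cG_M$ be the $\sigma$-field generated by $Q$ and the states of the
pairs touching $Q$. These $\sigma$-fields increase with $M$, and $X_M$ and $A_M$ are
$\cG_M$-measurable. Given $\cG_M$, the pairs that do not touch $Q$ are independent and
have their original probabilities. For any $N$, the variables $W_N(x)$ and $f(x)$ depend
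on disjoint sets of pairs, so they are conditionally independent. Therefore
\begin{align*}
\big|\E[X_N-A_N\mid\cG_M]\big|
&=\Big|\sum_x\prob(W_N(x)=1\mid\cG_M)\big(\E[f(x)\mid\cG_M]-\mu(x)\big)\Big|\\
&\le\sum_x\big|\E[f(x)\mid\cG_M]-\mu(x)\big| .
\end{align*}
The last expression does not involve $N$.

Let $\omega'$ be an independent copy of $\omega$. Let $\omega''$ agree with $\omega$ on
the pairs touching $Q$, and with $\omega'$ elsewhere. The mean of the last expression is
at most $\E\sum_x|f(x;\omega'')-f(x;\omega')|$. Both configurations are contained in
$\bar\omega=\omega\cup\omega'$, which is a percolation with kernel at most $2p$. So the
term of $x$ is at most $2\gamma_\lambda(Y;\bar\omega)$, where $Y$ is the image of $x$. It
vanishes unless some pair that is open in $\bar\omega$ touches both $Y$ and $Q$.

In that case either $o\in Y$, or $\bar\omega$ contains a self-avoiding path of length at
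most $M+k$ that avoids $Y$ and leads from $o$ to a vertex $z$ attached to $Y$. The edges
of such a path are independent of $g_{\lambda,z}(Y;\bar\omega)$. The expected number of
open self-avoiding paths of length $\ell$ from $o$ is at most $(2\Lambda)^\ell$. Applying
(\ref{animals}) and (\ref{animals2}) to $\bar\omega$, we obtain, for all $N$,
\begin{equation}\label{cond}
\E\big|\E[X_N-A_N\mid\cG_M]\big|\le C(2\Lambda)^M .
\end{equation}

{\em Step 4: averaging.} Let $\xi_j=(X_{M_j}-A_{M_j})/M_j$. By (\ref{cond}),
$$\sum_j\E\big|\E[\xi_{j+1}\mid\cG_{M_j}]\big|\le C\sum_j\frac{(2\Lambda)^{M_j}}{M_j!}<\infty ,$$
so these conditional means tend to zero a.s. By (\ref{L2}), the variables
$\xi_{j+1}-\E[\xi_{j+1}\mid\cG_{M_j}]$ are martingale differences that are bounded in
$L^2$. Their averages tend to zero a.s., and hence so does $\frac1n\sum_{j\le n}\xi_j$.
Now (\ref{A}) gives (i) and (ii).
\end{proof}

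\section{Concluding Remarks}

\subsection{Discussion}

Some condition on $p_1$ is needed to recover $G$ exactly. Percolation on $G$ with
$p_1=p_2=0.9$, and all other $p_k$ zero, is also nearest-neighbour percolation on the
square of $G$. So without such a condition, even planarity cannot be recovered.

Some homogeneity of $G$ is needed as well. Take nearest-neighbour percolation with
$p_1<1$, and join any other graph to $G$ by a single edge. With positive probability this
edge is closed, and then the clusters of $G$ are unchanged. Joining a ray, a tree or $K_5$
to $\Z^2$, or a ray to a regular tree, shows that none of the six properties in the
introduction can be recovered among all graphs of bounded degree.

Theorem \ref{lattice} fails for periodic kernels. Give the edges of $\Z^2$ weight $0.9$.
For each vertex $v$ add a new cycle $y_0,\dots,y_8$, whose edges have weights
$t_1,t_2,t_3,t_1,\dots$ in this order, and join $v$ to $y_0,y_3,y_6$ with weights
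$s_1,s_2,s_3$. Let all seven weights be distinct and lie in $(0,1)$. Exchanging $s_2$ and
$s_3$ gives a non-isomorphic kernel, since the $t_i$ orient the cycle. But the unlabelled
graph has the same law. Indeed, any two sets of spokes of equal size differ by a rotation
that preserves the law of the cycle, and the law of the number of open spokes is symmetric
in $s_1,s_2,s_3$.

\subsection{Non-summable kernels}

Very fat tails do erase the geometry. Suppose that $1>p_1\ge p_2\ge\cdots$ and that
$\sum_wp(o,w)^q=\infty$ for every $q$. An example is $p_k=1/\log(k+2)$ on any $\Z^d$. Let
$A$ and $B$ be disjoint finite sets within distance $R$ of $o$. A vertex $w$ outside them
is attached to all of $A$ and to none of $B$ with probability at least
$(1-p_1)^{|B|}\,p_{\dist(o,w)+R}^{|A|}$. These events are independent. Their probabilities
have infinite sum, because the size of a sphere grows by at most a constant factor in $R$
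steps. So the sample a.s.\ has the extension property, and it is the Rado graph \cite{ER},
whatever $G$ is.

Our proof does not cover the range between this case and the summable one, which includes
$p_k\sim\beta k^{-s}$ with $s\le d$. We expect the Rado graph to be the only obstruction.

\begin{Conjecture}
Let $G$ be transitive, let $p_1>p_2\ge p_3\ge\cdots$, and suppose that
$\sum_wp(o,w)^q<\infty$ for some $q$. Then an infinite cluster a.s.\ determines $G$ and
$(p_k)$.
\end{Conjecture}

\subsection{Other groups}

The proof of Theorem \ref{lattice} relies on parallel lines. Let $p$ be a summable
invariant kernel on a finitely generated group, whose support generates the group, and
which is not a function of the distance. Lemma \ref{balls} recovers a component of $T$ if
these components are infinite. We do not know whether an infinite cluster always determines
the group up to quasi-isometry.

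\end{document}
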